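\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}

\begin{document}

\title{Sparse strictly jammed packings of congruent balls on flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how low the density of a strictly jammed packing of congruent balls can be. Torquato and Stillinger proposed that in three dimensions the answer is $\sqrt2\pi/9\approx0.4937$, the density of their tunneled crystals. We disprove this by strictly jammed subpackings of the face-centered cubic packing whose densities tend to $\pi/\sqrt{72}\approx0.3702$. The construction works in every dimension $d\ge3$. In the plane we give a strictly jammed packing of density about $0.6713$, below the value $0.6802$ of the reinforced kagome packing. The proofs show that certain toroidal contact graphs are irreducible, and they need no computer.
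\end{abstract}

\section{Preface}

\subsection{History}

Most packing problems ask for the densest arrangement of balls in a container. One can ask instead for the thinnest arrangement that is still rigid. The answer depends on which motions must be impossible. If we only require that no single ball can move, the density can be made zero, as B\"or\"oczky showed \cite{Bor} (see also Kahle \cite{Kah}). The strongest of the usual requirements is \emph{strict jamming} \cite{TS01,DTSC}. It forbids all simultaneous motions, even when the container may change its shape without gaining volume. The least density of a strictly jammed packing of congruent balls is called the \emph{jamming threshold}.

In 2007 Torquato and Stillinger \cite{TS07} found the \emph{tunneled crystals}. These are obtained from the densest packings of $\R^3$ by deleting one third of the balls. The authors proposed that the tunneled crystals attain the jamming threshold (see also the review \cite{TS10}). They also raised the weaker possibility that these crystals are the thinnest strictly jammed subpackings of the densest packings. We show that both statements are false. A different conjecture of the same authors, on density fluctuations of saturated jammed packings, was recently disproved in \cite{Def}.

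Our tool is the rigidity of contact graphs on a flat torus. Musin and Nikitenko \cite{MN} used a related notion, the irreducible contact graph, to find the densest packings of $6$, $7$ and $8$ circles on the square torus. Our aim is to build thin packings.

\subsection{The formal statement}

We identify a packing with its set of centers $X\subset\R^d$. The diameter of the balls is the least distance in $X$. A \emph{period lattice} is a lattice $\Gamma$ of rank $d$ with $X+\Gamma=X$. The packing is \emph{strictly jammed with respect to $\Gamma$} if every continuous motion of the balls and of $\Gamma$ that creates no overlaps and does not increase the volume of $\R^d/\Gamma$ consists of congruences.

We call $X$ \emph{consistently strictly jammed} if this holds for every period lattice \cite{CSS}. Let $\varphi_d$ be the infimum of the densities of such periodic packings in $\R^d$. This definition admits arbitrarily large cells, so our upper bounds for $\varphi_d$ also apply to thresholds defined by a limit of growing cells. The question is whether $\varphi_3=\sqrt2\pi/9$.

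\subsection{Known results}

The lowest densities of strictly jammed packings of congruent balls that we have found in the literature are the following; see \cite{TS07} for their history.
\begin{center}
\begin{tabular}{c|l|l}
$d$ & packing & density\\ \hline
2 & reinforced kagome packing \cite{DTSC} & $\sqrt3\pi/8\approx0.6802$\\
3 & fcc minus a simple cubic sublattice & $\pi/2^{5/2}\approx0.5554$\\
3 & randomly diluted fcc & $\approx0.52$\\
3 & tunneled crystals \cite{TS07} & $\sqrt2\pi/9\approx0.4937$
\end{tabular}
\end{center}
In the first and last lines the density is a limit, because a vanishing fraction of balls has to be added as reinforcement. For the tunneled crystals, jamming was checked by computer.

Lower densities are known under other rules. If the torus may not change its shape, Connelly, Shen and Smith \cite{CSS} reach about $0.59$ in the plane. With balls of several sizes, Dennis and Corwin \cite{DC} reach density zero.

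The three-dimensional kagome (pyrochlore) packing is considered in \cite{TS07} and discarded, because it has triples of mutually adjacent vacancies. It is indeed not jammed. However, the ball that could sink into such a triple is itself absent, and we shall see that the motions which do exist are cheap to block.

\section{Main results}

Let $e_0,\dots,e_d$ be the standard basis of $\R^{d+1}$ and let
$$D=\{x\in\Z^{d+1}:\ x_0+\dots+x_d=1\}.$$
This is a translate of the root lattice $A_d$. It is a packing of balls of diameter $\sqrt2$ in a $d$-dimensional space, with contact vectors $e_i-e_j$. For $d=3$ it is the fcc packing.

Fix an even number $N\ge4$. A point of $D$ has \emph{type $m$} if exactly $m$ of its coordinates are odd. A coordinate is \emph{marked} if it is congruent to $1$ modulo $N$. The points of type $1$ form the \emph{kagome packing} $K$. Put
$$X_N=K\cup\{\text{points of type 3 with at least one marked coordinate}\}.$$

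\begin{thm}\label{thmd}
For all $d\ge3$ and even $N\ge4$, the packing $X_N$ is consistently strictly jammed. Consequently
$$\varphi_d\le \kappa_d\,\sqrt{d+1}\;2^{-3d/2},$$
where $\kappa_d$ is the volume of the unit ball in $\R^d$.
\end{thm}

\begin{cor}\label{cor3}
For $d=3$ the packing $X_N$ is a subpacking of the fcc packing, and its density is
$$\frac{\pi}{\sqrt{18}}\left(1-\frac12\Bigl(1-\frac2N\Bigr)^3\right).$$
For $N\ge16$ this is less than the density of the tunneled crystals. Moreover,
$$\varphi_3\le\frac{\pi}{\sqrt{72}}\approx0.3702.$$
\end{cor}

For $d=2$ the formula of Theorem \ref{thmd} gives the known bound $\sqrt3\pi/8$. This bound is not sharp.

\begin{thm}\label{thm2}
The packing of $32$ congruent circles on a triangular torus whose contact graph is shown in Figure \ref{fig} is consistently strictly jammed. Consequently
$$\varphi_2\le\frac{16\pi}{\sqrt3\,(26+3\sqrt{33})}\approx0.6713 .$$
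\end{thm}

Thus the threshold in $\R^3$ is at least $25\%$ below the proposed value. We do not determine its exact value. The coordinates for Theorem \ref{thm2} are listed in Appendix \ref{coords}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.85]
\clip (-3.5,-3) rectangle (9.5,6);
\foreach \a in {-1,0,1,2}{\foreach \b in {-1,0,1}{\foreach \r in {0,60,...,300}{
\begin{scope}[shift={(6.4149*\a+1.9574*\b,1.4434*\a+6.2771*\b)},rotate=\r]
\draw (1.9574,0.2887)--(1.4574,1.1547)--(2.4574,1.1547)--(1.9574,0.2887)--(2.9574,0.2887)--(2.4574,1.1547)--(1.9574,2.0207)--(1.4574,1.1547)--(0.7287,1.8395);
\draw (2.4574,1.1547)--(3.4574,1.1547)--(2.9574,0.2887);
\draw (1.2287,2.7055)--(1.9574,2.0207)--(2.7908,2.5735);
\end{scope}}}}
\fill (0,0) circle (0.04); \fill (6.4149,1.4434) circle (0.04);
\node[below] at (0,0) {\scriptsize$0$};
\node[below] at (6.4149,1.4434) {\scriptsize$z$};
\node at (1.68,0.25) {\scriptsize$P$};
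\node at (1.2,1.0) {\scriptsize$Q$};
\node at (2.62,1.38) {\scriptsize$B$};
\node at (3.15,0.05) {\scriptsize$C$};
\node at (3.25,1.4) {\scriptsize$C'$};
\node at (2.0,2.33) {\scriptsize$T$};
\node at (2.83,2.3) {\scriptsize$O$};
\end{tikzpicture}
\caption{The contact graph of the packing in Theorem \ref{thm2}}
\label{fig}
\end{figure}

\section{Basic definitions and preliminary results}

\noindent{\bf Contact graphs.} The vertices of the \emph{contact graph} of $X$ are the points of $X$, and its edges join the centers of touching balls. For a map $u:X\to\R^d$, the \emph{elongation} of an edge $xy$ is
$$\eps(xy)=(y-x)\cdot(u(y)-u(x)).$$

\medskip
\noindent{\bf Irreducible contact graphs.} A map $u$ is a \emph{flex} with respect to a period lattice $\Gamma$ if $\eps\ge0$ on all edges and there is a linear map $A$ with
$$u(x+g)=u(x)+Ag\quad(x\in X,\ g\in\Gamma),\qquad \tr A\le0 .$$
The flex is \emph{trivial} if $u(x)=Sx+t$ with $S$ skew-symmetric. We call the contact graph \emph{irreducible} if all its flexes, with respect to all period lattices, are trivial. This is stronger than the notion in \cite{MN}, because the torus may deform and isolated vertices are excluded.

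\begin{prop}[{\cite[Section 4]{CSS}}]\label{pjam}
A periodic packing is strictly jammed with respect to $\Gamma$ if and only if every flex with respect to $\Gamma$ is trivial.
\end{prop}

So it suffices to prove that our contact graphs are irreducible. Two period lattices of $X$ have a common sublattice of finite index, and a flex remains a flex with respect to a sublattice. Hence we may always assume that $\Gamma$ lies in a period lattice of our choice.

The next three facts are standard in rigidity theory; compare \cite{RW,CSS}.

\begin{prop}\label{pstress}
Suppose the edges carry $\Gamma$-periodic positive weights $w$ such that
$$\sum_{y}w(xy)(y-x)=0\ \text{ for every }x\in X,\qquad
\sum_{xy \bmod\Gamma}w(xy)(y-x)(y-x)^T=cI .$$
Then every flex has $\eps=0$ on all edges.
\end{prop}
\begin{proof}
Both conditions persist for sublattices of $\Gamma$, so let $u$ be a flex with respect to $\Gamma$. Write $u(x)=Ax+p(x)$ with $p$ periodic. By the first condition, $p$ contributes nothing to $\sum w\eps$. Thus $\sum w\eps=c\tr A\le0$, while all terms are nonnegative.
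\end{proof}

\begin{prop}\label{pface}
Let $u$ be a map with values in the plane. If $\eps(xy)=0$, then $u(y)-u(x)=i\lambda(y-x)$ for a real number $\lambda$, the \emph{rotation rate} of the edge. If all sides of a triangle have $\eps=0$, their rates are equal. If all sides of a rhombus have $\eps=0$, opposite sides have equal rates.
\end{prop}
\begin{proof}
The increments of $u$ around the polygon add up to zero. For a triangle with sides $a,b,-a-b$ this gives $(\lambda_1-\lambda_3)a+(\lambda_2-\lambda_3)b=0$. For a rhombus with sides $a,b,-a,-b$ it gives $(\lambda_1-\lambda_3)a+(\lambda_2-\lambda_4)b=0$.
\end{proof}

In particular, on a union of triangles connected through common sides, a map with $\eps=0$ is an infinitesimal rigid motion.

\begin{prop}\label{pwheel}
In a regular hexagon with its center, the six spokes and the six sides have the same total elongation.
\end{prop}
\begin{proof}
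Let the center be $v$ and the vertices $v+h_k$, and put $u_k=u(v+h_k)$. Since $h_{k-1}+h_{k+1}=h_k$ and $\sum h_k=0$,
$$\sum_k(h_{k+1}-h_k)\cdot(u_{k+1}-u_k)=\sum_k h_k\cdot u_k=\sum_k h_k\cdot(u_k-u(v)).\qedhere$$
\end{proof}

\section{The idea of the proof}

In \cite{MN} a toroidal contact graph is described by its edge vectors. They have equal lengths, they add up to zero around each face, and along the homologically nontrivial cycles they add up to the periods. A solution is then shown to be isolated by means of the differential of this system. Our flex conditions resemble this differential, with the length equations relaxed to inequalities and the periods allowed to vary. We design graphs with many large faces for which the flexes can be analyzed by hand.

For Theorem \ref{thmd} the cycles do most of the work. The contact graph of $K$ is a union of closed geodesics on the torus, and the cycle equations force all their edges to keep their lengths. What is left is one motion for each geodesic, as is well known for kagome frameworks (see, e.g., \cite{SSML}). One filled hexagon next to a geodesic ties its motion to that of its neighbors, so a vanishing fraction of new balls is enough. Sparse reinforcement of this kind was introduced for the plane in \cite{DTSC} and used again in \cite{TS07}. The difficulty for $d\ge3$ is that a ball in a flat hexagon can leave the plane of the hexagon. We choose the new balls so that they hold each other in place.

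For Theorem \ref{thm2} we have to leave the triangular lattice. Dodecagonal faces lower the density, and they occur naturally when the edges have two orientations modulo $60^\circ$. But then one orientation can turn relative to the other, as in the triangle--rhombus tilings of Connelly and Dickinson \cite{CD}. We block this motion by triples of pentagons. Each pentagon contains the triangle with sides $\sqrt3,\sqrt3,1$, familiar from the Moser spindle \cite{Mos}, and the system can be solved exactly in $\mathbb Q(\sqrt{-3},\sqrt{-11})$.

\section{Technical details}

\noindent{\bf Notation.} A \emph{row} is a set $x+\Z(e_i-e_j)\subset D$. Two kinds of rows lie entirely in $X_N$:
\begin{itemize}
\item[(a)] all coordinates other than $x_i,x_j$ are even;
\item[(b)] exactly two of the other coordinates are odd, and at least one of these is marked.
\end{itemize}
In both cases $x_i+x_j$ is odd along the row. So rows of kind (a) consist of points of type $1$, and rows of kind (b) consist of points of type $3$ with a marked coordinate.

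A \emph{kagome plane} is obtained by leaving three coordinates free and giving even values to the other $d-2$. Its points in $D$ have type $1$ or $3$. A point of type $1$ lies on two rows of kind (a) in this plane. A point of type $3$ is the center of a hexagon whose sides lie on rows of kind (a).

\begin{lemma}\label{lplane}
Let $u$ be a periodic map on $X_N$ with $\eps\ge0$ on all edges and $\eps=0$ along all rows of kind {\rm(a)}. Then for each kagome plane $\Pi$, the component of $u$ parallel to $\Pi$ is a constant $t_\Pi$ on $X_N\cap\Pi$.
\end{lemma}
\begin{proof}
Elongations of edges in $\Pi$ depend only on this component, which we denote by $\bar u$. Let $x_j$ be a free coordinate and let $m\equiv1\pmod N$. Consider the strip $m-1\le x_j\le m+1$ in $\Pi$. All its points of $D$ belong to $X_N$, so the contact graph triangulates it.

Every edge of the strip either lies on a row of kind (a) or has an endpoint of type $3$. In the second case it is a spoke of a hexagon whose sides have $\eps=0$. The six spokes have $\eps\ge0$, so by Proposition \ref{pwheel} they have $\eps=0$. Hence $\bar u$ is an infinitesimal rigid motion on the strip. Being periodic along the strip, it is constant there.

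Strips with different $j$ intersect, so the constant $t_\Pi$ is the same for all strips. Every point of $X_N\cap\Pi$ of type $3$ lies in a strip. Every row of kind (a) in $\Pi$, with direction $e$, crosses a strip, so $u\cdot e=t_\Pi\cdot e$ along that row. A point of type $1$ lies on two such rows, and therefore $\bar u=t_\Pi$ at that point too.
\end{proof}

The second lemma lets us recognize a planar packing from its faces.

\begin{lemma}\label{ltile}
Consider an edge-to-edge tiling of the plane by convex polygons with unit sides and all diagonals longer than $1$. Then its vertices form a packing of circles of diameter $1$, and its edges form the contact graph.
\end{lemma}
\begin{proof}
Suppose that two vertices $x,y$ are not adjacent and $|x-y|\le1$. We may assume that no vertex lies between them, and then they have no common face. The segment $xy$ leaves a face at $x$ through a unit side whose ends are both at distance at least $1$ from $x$. So the part of $xy$ in this face has length at least $\sqrt3/2$. The same holds at $y$, in a different face. Hence $|x-y|\ge\sqrt3$, a contradiction.
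\end{proof}

\section{Proof of Theorem \ref{thmd}}

The lattice $NA_d$ is a period lattice of $X_N$. Let $u$ be a flex with respect to a sublattice $\Gamma$ of it. We regard the values of $u$ as vectors in $\R^{d+1}$ with coordinate sum zero.

\subsection{First step: the kagome packing}

Take a row in $X_N$ with direction $e$, and choose $M>0$ with $Me\in\Gamma$. The elongations of $M$ consecutive edges of the row add up to
\begin{equation}\label{cycle}
e\cdot(u(x+Me)-u(x))=M\,e\cdot Ae .
\end{equation}
Rows of kind (a) exist in all directions $e_i-e_j$, so $e\cdot Ae\ge0$ for all these vectors. On the other hand,
$$\sum_{i<j}(e_i-e_j)\cdot A(e_i-e_j)=(d+1)\tr A\le0 .$$
Hence every term vanishes. The quadratic form of $A$ is thus zero on the basis $e_i-e_0$ and on the differences of its vectors, so $A$ is skew-symmetric. After subtracting a trivial flex we may assume that $u$ is periodic. By (\ref{cycle}), $\eps=0$ along all rows of kinds (a) and (b). In particular, Lemma \ref{lplane} applies.

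Along a row of kind (a) with direction $e_i-e_j$, the number $u\cdot(e_i-e_j)$ is constant. If two such rows differ in only one of their fixed coordinates, they lie in a common kagome plane, and by Lemma \ref{lplane} their constants agree. Changing the fixed coordinates one at a time, we see that the constant depends only on $i$ and $j$. Call it $c_{ij}$.

Lemma \ref{lplane}, applied to a plane with free coordinates $0,i,j$, gives $c_{ij}=c_{i0}-c_{j0}$. So there is a vector $t$ with $c_{ij}=t\cdot(e_i-e_j)$ for all $i,j$. Subtract $t$ from $u$. Then all $c_{ij}$ and all $t_\Pi$ are zero.

A point of $K$ with odd coordinate $x_i$ lies on rows of kind (a) in the $d$ independent directions $e_i-e_j$, $j\ne i$. Therefore $u=0$ on $K$.

\subsection{Second step: the added balls}

Let $v\in X_N$ have type $3$, with odd coordinates $i,j,k$, and let the $j$-th be marked. The point $v$ lies in a kagome plane with free coordinates $i,j,k$. Since $t_\Pi=0$,
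\begin{equation}\label{equal}
u_i(v)=u_j(v)=u_k(v).
\end{equation}
Let $l$ be any other index, and put
$$v'=v+e_l-e_i,\qquad v''=v+e_l-e_k .$$
The odd coordinates of $v'$ are $l,j,k$, and those of $v''$ are $i,j,l$. The marked coordinate has not changed. So $v,v',v''$ are three mutually touching points of $X_N$, and the three edges between them lie on rows of kind (b). Put
$$s=u_l(v)-u_j(v),\qquad s'=u_i(v')-u_j(v'),\qquad s''=u_k(v'')-u_j(v'').$$
Using (\ref{equal}) and its analogues for $v'$ and $v''$, we find
$$\eps(vv')=-s-s',\qquad \eps(vv'')=-s-s'',\qquad \eps(v'v'')=-s'-s''.$$
All three elongations are zero, so $s=0$. Since $l$ was arbitrary, all coordinates of $u(v)$ are equal, and hence $u(v)=0$. The contact graph is irreducible, and Proposition \ref{pjam} applies.

It remains to compute the density. The packing $D$ has density $\kappa_d2^{-d/2}/\sqrt{d+1}$. The $2^d$ parity patterns with an odd number of odd coordinates are equally frequent in $D$. Because $d\ge3$, any three coordinates are independent and uniform modulo $N$ within their parity classes, and an odd coordinate is marked with frequency $2/N$. So the proportion of $D$ occupied by $X_N$ is
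$$2^{-d}\left(d+1+\binom{d+1}{3}\Bigl(1-\bigl(1-\tfrac2N\bigr)^3\Bigr)\right).$$
Letting $N\to\infty$ proves Theorem \ref{thmd}.

For $d=3$ the proportion is $1-\frac12(1-\frac2N)^3$, whereas for the tunneled crystals it is $\frac23$. Since $(7/8)^3>2/3$, Corollary \ref{cor3} follows.\qed

\section{Proof of Theorem \ref{thm2}}

\subsection{First step: the contact graph}

We identify the plane with $\mathbb C$ and put
$$\omega=e^{i\pi/3},\qquad \gamma=\frac{\sqrt{33}-1}{2},\qquad \nu=\frac{\gamma+\omega}{3}=e^{i\theta},\qquad \theta\approx16.78^\circ .$$
We shall use the identities
\begin{equation}\label{ident}
1-\omega+\omega^2=0,\qquad \gamma^2=8-\gamma,\qquad 9\nu^2=(7-\gamma)+(2\gamma+1)\omega .
\end{equation}
Let $z=2\nu+4+\omega$, so that $|z|^2=26+3\sqrt{33}$. Let $G$ be the group generated by the rotation $x\mapsto\omega x$ and the half-turn $\rho(x)=z-x$. Its translations form the triangular lattice $\Gamma=z\,\Z[\omega]$. It contains the rotation $\tau(x)=\omega^2x+z$. Since $\rho\tau(x)=\omega^{-1}x$, the group is also generated by $\rho$ and $\tau$.

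Let $X$ be the union of the $G$-orbits of the points
\begin{gather*}
P=\nu+1,\qquad Q=\nu+\omega,\qquad B=\nu+1+\omega,\\
C=\nu+2,\qquad T=\nu+2\omega,\qquad O=T+\nu^2 .
\end{gather*}
One checks that $O=z(1+\omega)/3$, which is the fixed point of $\tau$. Write $B'=\rho B=\nu+3$ and $C'=\rho C=\nu+2+\omega$. The faces are the $G$-images of the following polygons with unit sides:
\begin{itemize}
\item the triangles $PBQ$, $PCB$, $QBT$ and $CC'B$;
\item the rhombus $Q,\,T,\,\omega C,\,\omega P$, with angles $60^\circ+\theta$ and $120^\circ-\theta$;
\item the pentagon $T,\,B,\,C',\,\tau T,\,O$, whose successive sides are $\omega^5$, $1$, $\omega\nu$, $\omega^2\nu^2$, $\omega^3\nu^2$;
\item the dodecagon with vertices $\omega^kP$ and $\omega^kQ$, with angles $120^\circ+\theta$ and $180^\circ-\theta$.
\end{itemize}
The table below lists the edges at each vertex counterclockwise. After each edge vector we name the face that follows it: triangle (t), rhombus (r), pentagon (p) or dodecagon (d).
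\begin{center}
\begin{tabular}{c|l|l}
vertex & neighbors & edge vectors and faces\\ \hline
$P$ & $C,\ B,\ Q,\ \omega^{-1}Q$ & $1$ (t), $\omega$ (t), $\omega^2$ (d), $\omega^4\nu$ (r)\\
$Q$ & $B,\ T,\ \omega P,\ P$ & $1$ (t), $\omega$ (r), $\omega^2\nu$ (d), $\omega^5$ (t)\\
$B$ & $C',\ T,\ Q,\ P,\ C$ & $1$ (p), $\omega^2$ (t), $\omega^3$ (t), $\omega^4$ (t), $\omega^5$ (t)\\
$C$ & $B',\ C',\ B,\ P,\ \omega^{-1}T$ & $1$ (t), $\omega$ (t), $\omega^2$ (t), $\omega^3$ (r), $\omega^4\nu$ (p)\\
$T$ & $O,\ \omega C,\ Q,\ B$ & $\nu^2$ (p), $\omega^2\nu$ (r), $\omega^4$ (t), $\omega^5$ (p)\\
$O$ & $\tau^2T,\ T,\ \tau T$ & $\omega\nu^2$ (p), $\omega^3\nu^2$ (p), $\omega^5\nu^2$ (p)
\end{tabular}
\end{center}
Glue the polygons along their sides according to this table. The angles at every vertex add up to $360^\circ$, so we obtain a connected complete flat surface. Its natural map to the plane is a local isometry, hence a covering, hence a bijection. So the polygons tile the plane.

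All angles of the rhombus and the pentagon lie between $60^\circ$ and $180^\circ$, so their diagonals are longer than $1$. The vertices of the dodecagon have arguments $\theta/2+30^\circ k$ and moduli greater than $1.8$, so its diagonals are longer than $1.8$. By Lemma \ref{ltile}, $X$ is a packing with the contact graph described above.

Modulo $\Gamma$ there are $5\cdot6+2=32$ circles. The density is
$$\frac{32\cdot\pi/4}{\frac{\sqrt3}{2}|z|^2}=\frac{16\pi}{\sqrt3\,(26+3\sqrt{33})}.$$

\subsection{Second step: irreducibility}

The edges form twelve $G$-orbits. We give them the following weights, which are positive because $2.37<\gamma<2.38$.
\begin{center}
\begin{tabular}{c|c||c|c||c|c}
edge & weight & edge & weight & edge & weight\\ \hline
$PQ$ & $33$ & $QT$ & $33-13\gamma$ & $CC'$ & $60-19\gamma$\\
$PC$ & $20$ & $BT$ & $39\gamma-73$ & $Q,\ \omega P$ & $39$\\
$PB$ & $13\gamma-20$ & $BC$ & $26\gamma-53$ & $T,\ \omega C$ & $21$\\
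$QB$ & $13\gamma-20$ & $BC'$ & $26\gamma-40$ & $TO$ & $72-27\gamma$
\end{tabular}
\end{center}
Substituting $3\nu=\gamma+\omega$, we get the following sums $\sum_yw(xy)(y-x)$:
\begin{align*}
P:\quad& 20+(13\gamma-20)\omega+33\omega^2-13(\gamma\omega+\omega^2),\\
Q:\quad& (13\gamma-20)+(33-13\gamma)\omega+13(\gamma\omega^2-1)-33\omega^2,\\
B:\quad& (26\gamma-40)+(39\gamma-73)\omega^2-(13\gamma-20)(1+\omega)-(26\gamma-53)\omega^2,\\
C:\quad& (26\gamma-40)+(60-19\gamma)\omega+(26\gamma-53)\omega^2-20-7(\gamma\omega+\omega^2),\\
T:\quad& (80-32\gamma)+(19\gamma-40)\omega+7(\gamma\omega^2-1)-(33-13\gamma)\omega-(39\gamma-73)\omega^2 .
\end{align*}
In the last line we used (\ref{ident}) to write $(72-27\gamma)\nu^2=(80-32\gamma)+(19\gamma-40)\omega$. The five sums are multiples of $1-\omega+\omega^2=0$, with respective factors
$$20,\qquad 13\gamma-33,\qquad 13\gamma-20,\qquad 26\gamma-60,\qquad 73-32\gamma .$$
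The sum at $O$ vanishes by symmetry. The matrix $\sum w(xy)(y-x)(y-x)^T$ is invariant under rotation by $60^\circ$, so it is scalar. By Proposition \ref{pstress}, every flex $u$ has $\eps=0$ on all edges.

The four listed triangles and their images under $\rho$ form a block $\beta$ of eight triangles, connected through common sides. By Proposition \ref{pface}, $u$ is an infinitesimal rigid motion on $\beta$ and on each of its $G$-images. The opposite sides $QT$ and $(\omega P)(\omega C)$ of the rhombus belong to $\beta$ and to $\omega\beta$, so these two blocks have the same rotation rate. The same argument applies to $g\beta$ and $g\omega\beta$ for every $g\in G$. Since $\rho\beta=\beta$, all blocks have the same rate. After subtracting a trivial flex, we may assume that $u$ is constant on each block.

Let $t_k$ be the value of $u$ on $\tau^k\beta$, with $k$ taken modulo $3$. The edge from $\tau^kC'$ to $\tau^{k+1}T$ has direction $\omega^{2k+1}\nu$. Therefore
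$$t_{k+1}-t_k=i\mu_k\,\omega^{2k+1}\nu,\qquad \mu_k\in\R .$$
These three differences add up to zero, so $\mu_0=\mu_1=\mu_2=\mu$. It follows that
$$t_k=t+\frac{\mu}{\sqrt3}\,\omega^{2k}\nu$$
for some $t$. The edge from $\tau^kT$ to $O$ has direction $\omega^{2k}\nu^2$, so the scalar product of $u(O)-t_k$ with $\omega^{2k}\nu^2$ is zero. Adding these three equations, we obtain $\sqrt3\,\mu\cos\theta=0$. Hence $\mu=0$ and $t_0=t_1=t_2=u(O)$.

The same argument applies at every point of the orbit of $O$. Since $\rho$ and $\tau$ generate $G$, the map $u$ is constant. The contact graph is irreducible, and Theorem \ref{thm2} follows from Proposition \ref{pjam}.\qed

\section{Conclusion}

The tunneled crystals do not attain the jamming threshold, even among subpackings of the fcc packing. In the plane, the reinforced kagome packing does not attain it either. The values of $\varphi_2$ and $\varphi_3$ remain unknown, and our methods do not decide whether they are positive. In view of Theorem \ref{thm2}, we do not expect the bound $\pi/\sqrt{72}$ to be sharp for general packings. It may still be sharp, or nearly so, for subpackings of the fcc packing.

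\appendix
\section{Coordinates of the planar packing}\label{coords}

The circles have diameter $1$. The packing is obtained from the first six points below by rotations through multiples of $60^\circ$ about the origin and by translations in $z\,\Z[\omega]$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
point & exact coordinates & approximately\\ \hline
$P$ & $\frac16(\sqrt{33}+6,\ \sqrt3)$ & $(1.9574,\ 0.2887)$\\
$Q$ & $\frac16(\sqrt{33}+3,\ 4\sqrt3)$ & $(1.4574,\ 1.1547)$\\
$B$ & $\frac16(\sqrt{33}+9,\ 4\sqrt3)$ & $(2.4574,\ 1.1547)$\\
$C$ & $\frac16(\sqrt{33}+12,\ \sqrt3)$ & $(2.9574,\ 0.2887)$\\
$T$ & $\frac16(\sqrt{33}+6,\ 7\sqrt3)$ & $(1.9574,\ 2.0207)$\\
$O$ & $\frac16(\sqrt{33}+11,\ 7\sqrt3+\sqrt{11})$ & $(2.7908,\ 2.5735)$\\ \hline
$z$ & $\frac16(2\sqrt{33}+27,\ 5\sqrt3)$ & $(6.4149,\ 1.4434)$
\end{tabular}
\end{center}

\end{document}
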